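\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,textcomp}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bC}{\mathbb C}
\newcommand{\Hstar}{\ensuremath{\mathrm H^*}}
\newcommand{\Rep}{\mathsf{Rep}}
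\newcommand{\eRep}{\mathcal R\mathrm{ep}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\yo}{\mathsf y}
\newcommand{\Yo}{\mathsf Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\cent}{\textup{\textcent}}
\newcommand{\bkt}[2]{\langle #1|#2\rangle}
\newcommand{\itemstep}[1]{\par\smallskip\noindent\underline{#1}}

\title{Unitary TQFTs and higher Hilbert spaces in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wesley proposed complete finite unitary disk-like $n$-categories as a definition of finite $(n+1)$-Hilbert spaces, and classified them for $n\le2$. We define completeness and prove the classification for every $n$. The classifying objects are \Hstar-systems, which are finite collections of unitary higher $6j$-symbols satisfying the Pachner equations. Each \Hstar-system has a disk-like $n$-category of representations, and each finite unitary disk-like $n$-category has a basis that is an \Hstar-system. These constructions give a bijection between \Hstar-Morita classes of systems and complete categories up to isometric weak equivalence. We then show that algebraic equivalences have a polar decomposition, whose leftover scalar can be removed exactly when $n$ is even. We also prove Ocneanu rigidity in all dimensions: up to rescaling the trace, there are only countably many indecomposable finite $(n+1)$-Hilbert spaces.
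\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fully extended topological quantum field theory (TQFT) can be given by its fields, or by a finite algebraic object that generates them. The first description is made precise by the disk-like $n$-categories of Morrison and Walker \cite{MW12}. Wesley \cite{Wes26} defined their unitary version, showed that a finite one extends to an $(n+1)$D unitary TQFT, and proposed the complete finite ones as a definition of finite $(n+1)$-Hilbert space. The main theorems of \cite{Wes26} give the second description for $n=1$ and $n=2$, where the complete objects correspond to \Hstar-Morita classes of \Hstar-algebras and of \Hstar-multifusion categories. This article gives the second description for all $n$.

\subsection{Higher Hilbert spaces}

In \cite{Wes26} the proposal is tested against the 2-Hilbert spaces of \cite{Bae97} and the 3-Hilbert spaces of \cite{CFHPS26}. For $n\ge3$ two things are missing. First, there is no algebraic notion to compare with. The definition of a 4-Hilbert space is left open in \cite{FHPW26}, and \cite{FMPS26} outlines an inductive approach. Second, completeness is not defined, because in \cite{Wes26} it is phrased in terms of functors into a disk-like category of $n$-Hilbert spaces. We supply both by working with simplices.

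\subsection{\Hstar-systems}

An \emph{\Hstar-system} $P$ consists of finitely many weighted labels for simplices of dimension less than $n$, a Hilbert space for each labelled $n$-simplex, and a tensor for each labelled $(n+1)$-simplex, subject to the Pachner equations and one normalization (Definition~\ref{def:Hstar}). Two systems are \emph{\Hstar-Morita equivalent} if they are the two corners of a linking system (Definition~\ref{def:Morita}). A \emph{representation} of $P$ extends the data to simplices having some additional, frozen, vertices. String diagrams labelled by representations form a disk-like $n$-category $\eRep(P)$.

In the other direction, a \emph{basis} of a finite unitary disk-like $n$-category $\C$ is a finite family of fields on simplices that resolves the path integral on handles (Definition~\ref{def:basis}). Following the pattern of \cite{Wes26}, we call $\C$ \emph{complete} if it is isometrically weakly equivalent to $\eRep(P)$ for a basis $P$ of $\C$. For $n\le2$ this agrees with the notion used there (Proposition~\ref{prop:compare}).

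Data of this kind are familiar from state sums \cite{FHK94,TV92,BW96}, and in arbitrary dimension from the orbifold data of \cite{CRS19} and the tensor lattices of \cite{Bau19}. The passage from an $n$-category to a state sum is due to Walker \cite{Wal21}; see also \cite{Liu24,FL26}. Our Proposition~\ref{prop:statesum} is a version of Walker's formula, and we use the same weights and the same device of adjoining projections. Bauer, Eisert and Wille \cite{BEW21} obtain a boundary condition for a state sum by coning, and argue that simplicial state sums are universal among models with a topological boundary. Our evaluation of string diagrams cones off all strata in this way. The category $\eRep(P)$ is in the spirit of condensation and orbifold completion \cite{GJF19,CM23}. What we add is the construction of this unitary disk-like category for every $n$, the proof that the two directions are inverse, and the applications below.

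\subsection{Outline and main results}

Throughout, $n\ge1$ is arbitrary.

\begin{theoremalpha}[Classification]\label{thm:A}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every \Hstar-system $P$, $\eRep(P)$ is a finite unitary disk-like $n$-category with basis $P$.
\item Every finite unitary disk-like $n$-category has a basis. It is an \Hstar-system, unique up to \Hstar-Morita equivalence.
\item These constructions are mutually inverse bijections between \Hstar-Morita classes of \Hstar-systems and isometric weak equivalence classes of complete finite unitary disk-like $n$-categories.
\end{enumerate}
\end{theoremalpha}

This extends the classification in \cite[Theorems B, C, E and F]{Wes26} from $n\le2$ to all $n$. The next result says that completing a category does not change its TQFT. A string diagram $F$ labelled by the nerve of $\C$ (\S\ref{sec:nerve}) has a realization $|F|$ in $\C$. Labels may carry projections, and those on a boundary diagram $c$ cut out a summand $q_c\A_\C(N;|c|)$ of the skein module. If there are none, then $q_c=1$.

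\begin{theoremalpha}[Unitary Yoneda embedding]\label{thm:B}
Let $P$ be a basis of $\C$. There is a relabelling $\Yo$ of string diagrams in $\C$ by representations of $P$ such that
\[
\Z_\C(M)(|F|)=\Z_{\eRep(P)}(M)(\Yo F)
\]
for every $(n+1)$-manifold $M$ and diagram $F$ on $\partial M$. For every $n$-manifold $N$, the rule $|F|\mapsto\Yo F$ defines a unitary $q_c\A_\C(N;|c|)\to\A_{\eRep(P)}(N;\Yo c)$.
\end{theoremalpha}

Call $\C$ \emph{indecomposable} if $\dim\A_\C(S^n)=1$, and write $\lambda\C$ for $\C$ with its trace multiplied by $\lambda>0$. An \emph{algebraic equivalence} is an equivalence that need not respect the trace or the reflection of $n$-fields (\S\ref{sec:polar}). In \cite[\S4]{Wes26} it is predicted that a polar decomposition exists for $(n+1)$-Hilbert spaces precisely when $n+1$ is odd. We confirm this for algebraic equivalences.

\begin{theoremalpha}[Polar decomposition]\label{thm:C}
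Let $\C$ and $\D$ be indecomposable finite unitary disk-like $n$-categories.
\begin{enumerate}[label=(\roman*)]
\item For $\lambda\ne1$, the bases of $\C$ and $\lambda\C$ are \Hstar-Morita equivalent if and only if $n$ is even.
\item An algebraic equivalence $\C\to\D$ factors as $U\circ S$. Here $S$ is a positive autoequivalence of $\C$ fixing all $k$-fields with $k<n$, and $U\colon\lambda\C\to\D$ preserves reflections and path integrals for some $\lambda>0$.
\item Suppose $\C$ and $\D$ are complete and algebraically equivalent. If $n$ is even, they are isometrically weakly equivalent. If $n$ is odd, this holds if and only if $\Z_\C(S^{n+1})=\Z_\D(S^{n+1})$.
\end{enumerate}
\end{theoremalpha}

Part (ii) adapts Reutter's argument for fusion categories \cite{Reu23}. Our last result extends Ocneanu rigidity, which is known for fusion categories \cite{ENO05,Kit06} and fusion 2-categories \cite{DHJ24}, to unitary theories of every dimension.

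\begin{theoremalpha}[Rigidity]\label{thm:D}
Up to isometric weak equivalence and rescaling of the trace, there are only countably many indecomposable complete finite unitary disk-like $n$-categories. If $n$ is even, there are only countably many complete finite unitary disk-like $n$-categories up to isometric weak equivalence.
\end{theoremalpha}

Two questions are not settled here. We do not extend the description of the category of transfors \cite[Theorem D]{Wes26} to $n\ge3$. Also, Theorem~\ref{thm:C} concerns equivalences given by functors. For $n\ge3$ we do not decide whether a non-unitary invertible bimodule between unitary theories can be replaced by a unitary one.

Section~\ref{sec:conv} fixes conventions and \S\ref{sec:systems} introduces \Hstar-systems. We construct $\eRep(P)$ in \S\ref{sec:rep} and bases in \S\ref{sec:bases}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S\ref{sec:round}, and Theorems~\ref{thm:C} and~\ref{thm:D} in \S\ref{sec:app}.

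\section{Conventions}\label{sec:conv}

\subsection{Unitary disk-like $n$-categories}

Manifolds are compact, oriented and PL. We use the definitions of \cite[\S2]{Wes26}. Thus a unitary disk-like $n$-category $\C$ has a reflection $f\mapsto\overline f$ and a trace $\psi\colon\A_\C(S^n)\to\bC$ for which $\psi(\overline f\cup g)$ is positive-definite on balls. It is \emph{finite} if the skein module $\A_\C(N;c)$ is finite-dimensional for each $n$-manifold $N$ and boundary condition $c$. We use three facts about a finite unitary $\C$.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} \cite[Corollary H, \S A.3]{Wes26} The trace extends to a unique path integral $\Z_\C(M)\colon\A_\C(\partial M)\to\bC$. It is invariant under homeomorphisms and conjugated by reflection. The pairing $\bkt fg=\Z_\C(N\times I)(\overline f\cup g)$ on $\A_\C(N;c)$ is positive-definite, and gluing along $N$ is computed by summing over an orthonormal basis. In particular
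\[
\Z_\C(N\times S^1)(c\times S^1)=\dim\A_\C(N;c).
\]
Moreover $\Z_{\lambda\C}(M)=\lambda^{\chi(M)}\Z_\C(M)$.
\item\label{W2} \cite[\S\S A.1--A.2]{Wes26} The skein category of an $(n-1)$-manifold $W$ is unitary. Let $N'$ be obtained from $N$ by gluing two copies of $W$, with gluing map $\Gamma$. For an object $r$, let $V_r$ be the skein module of $N$ with $r$ on both copies. For a minimal projection $s\in\End(r)$, the subspace $\Gamma(sV_rs)$ depends only on the isomorphism class of $(r,s)$. The skein module of $N'$ is the orthogonal direct sum of these subspaces.
\item\label{W3} By extended-isotopy invariance, a field may be taken to be a product near a submanifold in general position with trivial normal bundle. One inserts collars along a flag of hypersurfaces containing the submanifold.
\end{enumerate}

\begin{lemma}\label{lem:recognition}
Let $\Z'(M)\colon\A_\C(\partial M)\to\bC$ be functionals that are invariant under homeomorphisms, multiplicative under disjoint unions, and equal to $\psi$ on balls. Suppose that for all $N$ and $c$ there are finitely many $u_\alpha\in\A_\C(N;c)$ and $w_\alpha>0$ such that
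\[
\Z'(M_1\cup_NM_2)(f_1\cup f_2)=\sum_\alpha w_\alpha\,\Z'(M_1)(f_1\cup u_\alpha)\,\Z'(M_2)(\overline{u_\alpha}\cup f_2)
\]
always holds. Then $\Z'=\Z_\C$.
\end{lemma}

\begin{proof}
Induct on the largest index $j$ in a handle decomposition, and then on the number of $j$-handles. A $j$-handle is attached along $N=S^{j-1}\times D^{n+1-j}$, and $N\times I$ needs only handles of index less than $j$. So $\Z'=\Z_\C$ on $N\times I$. Applying the hypothesis to two copies of $N\times I$ shows that $\sum w_\alpha|u_\alpha\rangle\langle u_\alpha|$ is the identity of $\A_\C(N;c)$. For this $N$ the hypothesis is therefore the gluing formula of \ref{W1}, and the two theories still agree after the handle is attached.
\end{proof}

\subsection{Functors}

A \emph{functor} $\Phi\colon\C\to\D$ consists of maps on $k$-fields for $k<n$ and linear maps $\A_\C(B;c)\to\A_\D(B;\Phi c)$ for $n$-balls $B$. These must commute with homeomorphisms, boundaries, gluing, products and reflection. A disk-like functor in the sense of \cite{Wes26} gives one. So does an unrestricted functor, if each field is taken together with a parameterized splitting; we suppress these splittings.

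An \emph{isometric weak equivalence} \cite[\S B.1]{Wes26} preserves $\psi$, is bijective on the spaces $\A_\C(B;c)$, and is unitarily essentially surjective on lower fields with prescribed boundary. Zig-zags are taken through finite unitary categories. We need only the following consequence of essential surjectivity, which is immediate from the bubble condition defining a unitary equivalence.
\begin{enumerate}[label=(D)]
\item\label{dom} Let $k<n$, and let $y$ be a field of $\D$ on $D^k$ with boundary $\Phi c$. Then $y\times D^{n-k}$ is a linear combination of fields that have the form $\Phi x\times D^{n-k}$ near $D^k\times\{0\}$, where $\partial x=c$.
\end{enumerate}

\begin{lemma}\label{lem:Moritafunctor}
For a trace-preserving functor $\Phi$ between finite unitary disk-like $n$-categories, the following are equivalent: (a) $\Phi$ is surjective on all skein modules; (b) $\Phi$ preserves all path integrals; (c) $\Phi$ is unitary on all skein modules. They hold if $\Phi$ is surjective on $n$-balls and satisfies \ref{dom}.
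\end{lemma}

We call such a $\Phi$ a \emph{Morita functor}. Thus isometric weak equivalences are Morita functors.

\begin{proof}
For (a)$\Rightarrow$(b), apply Lemma~\ref{lem:recognition} to $\Z_\D\circ\Phi$, with the $u_\alpha$ mapping to an orthonormal basis. For (b)$\Rightarrow$(c), the manifold $N\times I$ shows that $\Phi$ is isometric, and $N\times S^1$ shows that the dimensions agree. Clearly (c)$\Rightarrow$(a).

For the last claim, decompose $N$ into handles relative to its boundary. Suppose a field lies in the image of $\Phi$ on the handles of index less than $k$. By \ref{W3} we may assume it is a product near the core of each $k$-handle. By \ref{dom} it is a combination of fields that also lie in the image on thinner $k$-handles. On the $n$-handles we use surjectivity on balls.
\end{proof}

\subsection{Foams and exteriors}\label{sec:PL}

An \emph{ordered complex} is a finite semi-simplicial set. The \emph{dual foam} of an ordered triangulation of a manifold is its stratification by dual cells. In general, a \emph{foam} is a stratification locally isomorphic to the dual foam of some $\Delta^k$ times a Euclidean space or half-space. It comes with an ordering of the local regions at each point, which is respected on moving to nearby points. So a point on a stratum of codimension $k$ has a \emph{dual simplex}, the ordered $k$-simplex whose vertices are its local regions. A triangulation is \emph{adapted} to a foam if each open simplex $\tau$ lies in a stratum. We then write $S(\tau)$ for the dual simplex, and put $S(\tau)=\varnothing$ off the foam.

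A \emph{relative manifold} $(X,Y)$ is an ordered complex $X$ with a subcomplex $Y$ of dimension at most $n$, such that $X\smallsetminus Y$ is an oriented PL $(n+1)$-manifold without boundary. We also require that distinct faces of a simplex be distinct in $X$ unless they lie in $Y$. The subcomplex $Y$ is \emph{full} if it contains every simplex whose vertices it contains.

The \emph{exterior} $\Ext(X,Y)$ is the complement of an open regular neighborhood of $Y$. Its boundary carries the foam cut out by the dual cells of $Y$. Explicitly, if $Y$ is full, the exterior is the order complex of $X\smallsetminus Y$, and a flag $\sigma_0<\dots<\sigma_r$ has dual simplex $\sigma_0\cap Y$. In general one first subdivides $X$ relative to $Y$ to make $Y$ full.

The following facts are standard consequences of the existence and uniqueness of regular neighborhoods and collars \cite{RS72}.

\begin{enumerate}[label=(E\arabic*)]
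\item\label{E1} The exterior is unchanged by subdividing $X$ relative to $Y$. If $X$ is a manifold with boundary $Y$, the exterior is $X$ with the dual foam of $Y$.
\item\label{E2} Let $F$ be a foam on the boundary of an $(n+1)$-manifold $M$, and let $K$ be an adapted ordered triangulation of $M$. Let $Y$ have one simplex for each component of each stratum of $F$. Form $X(K)$ by adding to $Y$ a simplex $S*\tau$ for each $\tau\in K$ and each subset $S\subset S(\tau)$, with the vertices of $S$ first. Then $(X(K),Y)$ is a relative manifold, $Y$ is full, and the exterior is $(M,F)$. Indeed, subdividing $K$ subdivides $X(K)$. Locally $(M,F)$ is the exterior of a face of a simplex, and in that case $X(K)$ is a subdivision of the simplex.
\item\label{E3} Let $\sigma\notin Y$ be a $k$-simplex with $\partial\sigma\subset Y$ and $k\le n$. Then $\Ext(X,Y)$ is obtained from $\Ext(X,Y\cup\sigma)$ by attaching the handle $\Delta^k\times D^{n+1-k}$ along $\Delta^k\times S^{n-k}$. The foam on the attaching region is the dual foam of $\sigma$ times $S^{n-k}$. The foam that replaces it is the dual foam of $\partial\sigma$ times $D^{n+1-k}$.
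\item\label{E4} Let $c$ be a foam on the boundary of an $n$-manifold $N$, and let $K$ be an adapted triangulation of $N$. Define $X(K)$ as in \ref{E2}. Let $F_K$ be the foam on $N$ that is $c\times I$ on a boundary collar and is dual to $K$ elsewhere, with the collar regions first. Its strata are dual to the simplices of $X(K)$. Suppose $N\subset\partial M$ and the rest of $\partial M$ carries a foam $F$ with boundary $c$. Then $K$ extends to a triangulation $K_M$ adapted to $F$ in which $K$ is full, and the exterior of $(X(K_M),Y\cup X(K))$ is $(M,F\cup F_K)$.
\item\label{E5} A \emph{thickening} of a foam decomposes the manifold into blocks $\Delta^k\times R$, one for each truncated stratum $R$ of codimension $k$. On each block the foam is the dual foam of $\Delta^k$ times $R$. Along $\partial\Delta^k\times R$ the adjacent blocks must form the product of $R$ with a fixed thickening of $\partial\Delta^k$. Thickenings exist, extend from transverse submanifolds, and are unique up to ambient isotopy relative to those submanifolds. This follows by collaring the faces of the regions one at a time.
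\end{enumerate}

\section{\Hstar-systems and their representations}\label{sec:systems}

\subsection{\Hstar-systems}

\begin{definition}\label{def:system}
A \emph{system} $P$ consists of the following data.
\begin{itemize}
\item A finite semi-simplicial set of dimension at most $n-1$. Its simplices are the \emph{labels}, and each label $x$ has a \emph{weight} $w(x)>0$. A \emph{labelling} of an ordered complex is a map from its $(n-1)$-skeleton to this semi-simplicial set.
\item A finite-dimensional Hilbert space $V(c)$ for each labelling $c$ of $\Delta^n$.
\item For each labelling $d$ of $\Delta^{n+1}$, a linear functional $T(d)$ on
\[
\bigotimes_{i\text{ even}}V(\partial_id)\otimes\bigotimes_{i\text{ odd}}\overline{V(\partial_id)}.
\]
\end{itemize}
\end{definition}

Let $(X,Y)$ be a relative manifold. A labelling of $Y$ will always include a vector for each incidence of an $n$-simplex of $Y$ with an $(n+1)$-simplex of $X$. The \emph{state sum} is
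\[
Z(X,Y)=\sum_{d}\ \prod_{\substack{\sigma\notin Y\\ \dim\sigma<n}}w(d|_\sigma)\ \cdot\ \operatorname{contr}\bigotimes_{\dim\sigma=n+1}T(d|_\sigma)^{\pm}.
\]
Here $d$ runs over the extensions of the labelling to $X$. We use $T^+=T$ or $T^-=\overline T$ according to whether the ordering of $\sigma$ agrees with the orientation. The contraction sums over an orthonormal basis for each $n$-simplex outside $Y$.

\begin{definition}\label{def:Hstar}
A system is an \emph{\Hstar-system} if it satisfies the following conditions.
\begin{enumerate}
\item[(P)] (\emph{Pachner equations}) For every partition of the vertices of $\Delta^{n+2}$ into nonempty sets $A$ and $B$, the balls $A*\partial B$ and $\partial A*B$ have the same state sum relative to their common oriented boundary.
\item[(N)] (\emph{Normalization}) Let the \emph{pillow} be the double of $\Delta^n*v$ along $\partial\Delta^n*v$, with $v$ the last vertex. If both copies of $\Delta^n$ are labelled by $c$, the state sum of the pillow relative to its boundary is the inner product of $V(c)$.
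\end{enumerate}
\end{definition}

Each of these equations involves a sum over at most one vertex label.

\begin{definition}\label{def:Morita}
Two \Hstar-systems $P$ and $Q$ are \emph{\Hstar-Morita equivalent} if there is a \emph{linking system} $L$ with the following properties. Its set of vertex labels is $P_0\sqcup Q_0$, and the parts of $L$ spanned by $P_0$ and $Q_0$ are $P$ and $Q$. Conditions (P) and (N) hold in $L$ when the summed vertex ranges over $P_0$ only, and also when it ranges over $Q_0$ only.
\end{definition}

Halving the vertex weights makes a linking system into an \Hstar-system. We will see in \S\ref{sec:classification} that \Hstar-Morita equivalence is an equivalence relation.

\begin{example}\label{ex:scale}
The trivial system $\one$ has one label in each dimension, with $w=1$, $V=\bC$ and $T=1$. The product $P\boxtimes Q$ is formed by taking products of all the data. For $\lambda>0$, let $\lambda P$ be obtained by multiplying all inner products and tensors by $\lambda$, and the weight of each $k$-dimensional label by $\lambda^{(-1)^{n+1-k}}$. Then $\lambda P=P\boxtimes\lambda\one$.
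\end{example}

\subsection{Representations}

Let $J$ be an ordered set. We consider simplices $S*\tau$ in which a subset $S\subset J$ of \emph{frozen} vertices is followed by a nonempty ordered set $\tau$ of \emph{free} vertices.

\begin{definition}
Let $1\le|J|\le n$. A \emph{representation} of $P$ of shape $J$ assigns finite label sets, weights, Hilbert spaces and tensors to the simplices of each type $S*\tau$, as in Definition~\ref{def:system}. Faces consisting of frozen vertices have a single label, and for $S=\varnothing$ the data are those of $P$. We require (P) whenever $A$ and $B$ both contain a free vertex, and we require (N) for the $n$-simplices $S*\tau$.

By restriction to subsets of $J$, representations form a semi-simplicial set $\Rep(P)$ of dimension $n-1$. Let $c$ be a labelling of $\partial\Delta^n$ by representations. An \emph{intertwiner} with boundary $c$ is a family of tensors for the labellings of $\Delta^n*v$, with $v$ free and with no tensor factor for the frozen face $\Delta^n$. We require (P) on $\Delta^n*\{u,v\}$ whenever $u\in A$ and $v\in B$. These equations are linear, so intertwiners form a vector space.
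\end{definition}

We take all data from a fixed universe $\mathcal U$, and let a representation carry an arbitrary \emph{tag} from $\mathcal U$ for each nonempty $S\subset J$. Isomorphisms ignore tags. Their only purpose is to provide many isomorphic copies in Proposition~\ref{prop:invariance}.

\begin{construction}\label{cstr:yoneda}
Let $x$ be a label of type $S*\tau$ in a representation $\rho$, or a label of $P$. Freezing $\tau$ gives a representation $\yo(x)$ of shape $S\sqcup\tau$. Its labels of type $(S'\sqcup\tau')*\tau''$ are the labels of $\rho$ of type $S'*(\tau'\sqcup\tau'')$ that agree with $x$ on $S'*\tau'$. Its weights, spaces and tensors are those of $\rho$, and the faces meeting $\tau$ get the empty tag. Similarly, inserting a vector $v\in V(c)$ into the tensors of $\rho$ gives an intertwiner $\yo(v)$. The axioms for $\yo(x)$ and $\yo(v)$ are among those for $\rho$, and $\yo$ commutes with faces.
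\end{construction}

\begin{example}
For $n\ge2$, deleting the frozen vertex identifies a representation of $\one$ of shape $\{0\}$ with an \Hstar-system for $n-1$. So the objects of the complete disk-like $n$-category $\eRep(\one)$ constructed below are the presentations of finite $n$-Hilbert spaces. This is a disk-like form of the staircase of \cite{CFHPS26}, in which $n$-Hilbert spaces form an $(n+1)$-Hilbert space.
\end{example}

We use the relative form of Pachner's theorem \cite{Pac91,Cas95} (see also \cite{CY14}): two combinatorial balls with the same boundary complex are related by bistellar moves in their interiors.

\begin{lemma}[Ball lemma]\label{lem:ball}
Let $W$ be a combinatorial $(n+1)$-ball with totally ordered vertices. Suppose an initial segment $J$ of its vertices, possibly empty, spans a simplex of $\partial W$. For a representation or intertwiner of shape $J$, the state sum $Z(W,\partial W)$ depends only on the ordered and labelled complex $\partial W$.
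\end{lemma}

\begin{proof}
Fix a vertex $u\in\partial W$, and let $W_0$ be the cone from $u$ on the simplices of $\partial W$ not containing $u$. This is a ball with boundary $\partial W$ and no interior vertices. Pass from $W$ to $W_0$ by interior bistellar moves, placing new vertices last. In a move from $A*\partial B$ to $\partial A*B$, the simplex $A$ is interior and $B$ is not yet a simplex. Every subset of $J$ is a boundary simplex, so $A$ and $B$ both contain a free vertex. Hence (P) applies to each move, and $Z(W,\partial W)=Z(W_0,\partial W)$.
\end{proof}

\section{From algebraic to disk-like: the category $\eRep(P)$}\label{sec:rep}

Fix an \Hstar-system $P$. A foam is \emph{labelled} by $\Rep(P)$ if each stratum of codimension $k<n$ carries a locally constant $k$-simplex of $\Rep(P)$, with adjacent strata carrying the corresponding faces. Each point of codimension $n$, or \emph{vertex}, carries an intertwiner or its conjugate, according to the orientation.

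\subsection{Evaluating foams}

Let $(X,Y)$ be a relative manifold in which $Y$ is full and its vertices come first in every simplex. Suppose $Y$ is labelled by representations and intertwiners. Each simplex outside $Y$ has the form $S*\tau$ with $S=\varnothing$ or $S\in Y$, so it can take its data from the label on $S$. Thus $Z(X,Y)$ is defined. For a labelled foam $F$ on $\partial M$, put
\[
Z(M;F)\coloneqq Z(X(K),Y),
\]
with $K$ and $Y$ as in \ref{E2}.

\begin{proposition}\label{prop:invariant}
The number $Z(M;F)$ does not depend on $K$ or on its ordering. For every $(X,Y)$ as above, $Z(X,Y)=Z(\Ext(X,Y))$.
\end{proposition}

\begin{proof}
Subdivide the simplices of $X\smallsetminus Y$ stellarly in order of decreasing dimension, placing each new vertex last. When we reach $\sigma$, its star is the image of the combinatorial ball $\sigma*\Lambda$, where $\Lambda$ is the order complex of the simplices properly containing $\sigma$. The map is injective on the interior, and the frozen vertices span the face $\sigma\cap Y$. By Lemma~\ref{lem:ball} the state sum does not change. The result is $X(K')$, where $K'$ is the order complex of $X\smallsetminus Y$. So the second claim follows from the first. The result also does not depend on how the free vertices were ordered. Taking $X=X(K)$ therefore proves independence of the ordering.

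Two adapted triangulations have a common subdivision, so it remains to compare $K$ with a subdivision $K^+$. Let $K_j$ agree with $K^+$ on the $j$-skeleton of $K$, with every higher simplex of $K$ coned from an interior point. Then $K_0$ is obtained from $K$ by stellar subdivisions, and $K_{n+1}=K^+$. We pass from $K_{j-1}$ to $K_j$ one $j$-simplex at a time. Each of these steps, and each stellar subdivision, retriangulates the interior of a single simplex $\tau$. In $X(K)$ this retriangulates a ball $\tau*\Lambda$ relative to its boundary, where $\Lambda$ is the link. The frozen vertices of this ball span the simplex $S(\tau)$ of $\Lambda$, so Lemma~\ref{lem:ball} applies.
\end{proof}

Let $c$ be a labelled foam on the boundary of an $n$-manifold $N$, and let $K$ be an adapted triangulation of $N$. A \emph{state} $\xi$ is a labelling of the simplices $S*\tau$ of $X(K)$, with an element of a fixed orthonormal basis on each $n$-simplex. There are finitely many states. Let $w(\xi)$ be the product of the weights, and let $F_\xi$ be the foam $F_K$ of \ref{E4} labelled by $\yo(\xi)$.

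\begin{proposition}\label{prop:gluing}
If $M=M_1\cup_NM_2$ and the foam on $\partial M$ is $F_1\cup_cF_2$, then
\[
Z(M;F_1\cup F_2)=\sum_\xi w(\xi)\,Z(M_1;F_1\cup F_\xi)\,Z(M_2;\overline{F_\xi}\cup F_2).
\]
\end{proposition}

\begin{proof}
Extend $K$ to both sides as in \ref{E4}, with the vertices of $K$ first. Split the state sum according to the state $\xi$ on $X(K)$. For fixed $\xi$ it is $w(\xi)$ times a product of two sums. By the definition of $\yo$, each is the state sum of a relative manifold in which $X(K)$ is frozen and labelled by $\yo(\xi)$. Now apply Proposition~\ref{prop:invariant} and \ref{E4}.
\end{proof}

Put $\bkt FG=Z(N\times I;\overline F\cup G)$. Since $Z$ is conjugated by reflection, Proposition~\ref{prop:gluing} gives
\begin{equation}\label{eq:parseval}
\bkt FG=\sum_\xi w(\xi)\bkt F{F_\xi}\bkt{F_\xi}G.
\end{equation}
So the pairing is positive semidefinite and has finite rank.

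\subsection{The disk-like structure}

\begin{construction}
The fields of $\eRep(P)$ are the foams labelled by $\Rep(P)$. Boundaries, gluing, homeomorphisms and products are those of string diagrams. Reflection reverses the orientation and conjugates the intertwiners. The local relations on an $n$-ball are the null vectors of the pairing, and $\psi(F)=Z(D^{n+1};F)$.
\end{construction}

\begin{theorem}\label{thm:rep}
$\eRep(P)$ is a finite unitary disk-like $n$-category with path integral $Z$. For any $K$, the foams $F_\xi$ span $\A_{\eRep(P)}(N;c)$.
\end{theorem}

\begin{proof}
\itemstep{The axioms.} Those not involving local relations hold as for any string diagrams, with the strata as string locus. A combination $u$ is null exactly when $\psi$ vanishes on $u$ glued to every foam on a complementary ball. Hence null vectors form an ideal, which is preserved by homeomorphisms and reflection. An extended isotopy does not change the homeomorphism type of such a glued foam, so it changes a field by a null vector. The pairing on balls is positive-definite by construction. By \eqref{eq:parseval} the spaces on balls are finite-dimensional, and in them
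\begin{equation}\label{eq:frame}
G=\sum_\xi w(\xi)\bkt{F_\xi}G\,F_\xi.
\end{equation}
Applying Proposition~\ref{prop:gluing} with $M_2$ a half-ball shows that $Z(M;-)$ vanishes on local relations.

\itemstep{Finiteness.} Decompose $N$ into a boundary collar and handles. Let $N_j$ be the union of the collar and the handles of index at most $j$. We claim that for $j<n$, after making the handles thinner, there is a finite set $\Sigma_j$ of foams on $N_j$ such that the skein module is spanned by foams restricting to an element of $\Sigma_j$. For $j=-1$ take $c\times I$.

Let $h$ be a $j$-handle, attached in general position, and let $h_0\subset h$ be a thinner handle with the same core. For each $\varphi\in\Sigma_{j-1}$, fix a triangulation of $h_0$ adapted to $\varphi$ on the attaching region. Let $G$ be a foam that restricts to $\varphi$. Isotope it to be transverse to $\partial h$, and extend the fixed triangulation to a triangulation $K$ of $h$ adapted to $G|_{\partial h}$. Now replace $G|_h$ using \eqref{eq:frame}. Near the core, the foam $F_K$ depends only on $\varphi$. Its labels there are images under $\yo$ of labels of $P$ or of the representations occurring in $\varphi$. So only finitely many foams occur near the core, which proves the claim.

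What remains outside $N_{n-1}$ is a finite union of balls. Hence the skein module is finite-dimensional.

\itemstep{The path integral.} By Proposition~\ref{prop:gluing} and Lemma~\ref{lem:recognition}, $Z$ is the path integral. The pairing is therefore positive-definite on every skein module, and \eqref{eq:parseval} shows that the $F_\xi$ span.
\end{proof}

\section{From disk-like to algebraic: bases}\label{sec:bases}

Fix a finite unitary disk-like $n$-category $\C$.

\subsection{The nerve}\label{sec:nerve}

Let $x$ be a $k$-field on $\Delta^k$ with $k<n$, and put $m=n-k$. Let $E(x)$ be the skein module of $\Delta^k\times D^m$ with the boundary condition of $x\times D^m$. It is an endomorphism algebra in a skein category, so it is a finite-dimensional $\mathrm C^*$-algebra, commutative if $m\ge2$. An element of $E(x)$ can be inserted into a product field $x\times R$ at any point of the oriented $m$-manifold $R$.

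\begin{construction}
We define a semi-simplicial set $\cN(\C)$ of dimension $n-1$, together with the \emph{realization} $|F|$ of foams labelled by it, by induction on dimension.

A $k$-simplex consists of a labelling $c$ of $\partial\Delta^k$, a $k$-field $x$ on $\Delta^k$ with boundary $|c|$, and a projection $p\in E(x)$. Here we identify $c$ with its dual foam. We call the simplex a \emph{filling} of $c$.

To realize a foam, choose a thickening and put the product field $x\times R$ on each block $\Delta^k\times R$. If the manifold has dimension $n$, also insert $p$ once on each component of $R$. For a foam $c$ on $\partial N$, gluing on the collar $|c\times I|$ is an orthogonal projection $q_c$ of $\A_\C(N;|c|)$. Put
\[
V_\C(c)=q_c\,\A_\C(\Delta^n;|c|).
\]
Vertices of foams are labelled by vectors of these spaces, which we put into the corresponding blocks. Finally, let $T_\C(d)$ be the value of $\psi$ on the realization of the dual foam of $\partial\Delta^{n+1}$.
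\end{construction}

By \ref{E5}, the class of $|F|$ in the skein module depends only on the thickening of the boundary. Projections are self-adjoint idempotents and can be slid along connected strata. Hence realization commutes with reflection and gluing.

\subsection{Resolutions}

Let $c$ label $\partial\Delta^k$, where $k<n$ and $m=n-k$. Put
\[
H_c=\A_\C(\Delta^k\times S^m;|c|\times S^m).
\]
A filling $x$ of $c$ gives a vector $e_x=|x\times S^m|\in H_c$. Define $\omega_c\in H_c$ by
\[
\bkt G{\omega_c}=\Z_\C(\Delta^k\times D^{m+1})\big(\overline G\cup|c\times D^{m+1}|\big)\qquad\text{for all }G\in H_c.
\]
The gluing formula says that a handle $\Delta^k\times D^{m+1}$ carrying $|c\times D^{m+1}|$ may be removed, provided $\omega_c$ is placed on its attaching region.

\begin{definition}
A \emph{resolution} of $c$ is a finite family of fillings $x$ with weights $w(x)>0$ such that $\sum_xw(x)e_x=\omega_c$.
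\end{definition}

\begin{lemma}\label{lem:resolution}
Every $c$ has a resolution by fillings with minimal projections whose vectors $e_x$ are nonzero and pairwise orthogonal.
\end{lemma}

\begin{proof}
For a field $x$ with boundary $|c|$ and $f\in E(x)$, let $\cl(f)\in H_c$ be $x\times S^m$ with $f$ inserted. By \ref{W3} these vectors span $H_c$. The map $\cl$ is a trace if $m=1$, and $E(x)$ is commutative otherwise. So the vectors $\cl(p)$ with $p$ a minimal projection already span.

We claim that each such $\cl(p)$ spans one of the orthogonal summands of \ref{W2}. If $m=1$, cut $S^1$ at a point. Then $V_x=E(x)$ and $pV_xp=\bC p$, as required. If $m\ge2$, cut $S^m$ along its equator and put $r=x\times S^{m-1}$, so that $V_r=\overline{E(x)}\otimes E(x)$. Inserting $p$ into $r\times I$ gives a projection in $\End(r)$. It acts on $E(x)$ as multiplication by $p$, hence with rank one. Write it as a sum of minimal projections. Exactly one of them, say $s$, acts nontrivially. Then $sV_rs$ is spanned by $\overline p\otimes p$, whose image under $\Gamma$ is $\cl(p)$. This proves the claim.

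We may therefore choose an orthogonal basis $\cl(p_i)$ of $H_c$, with $p_i\in E(x_i)$ minimal. Inserting the projections of $c$ in a collar of $\partial\Delta^k\times D^m$ gives a projection $q\in E(x_i)$. It is central, because any element of $E(x_i)$ can be moved off that collar. So $qp_i$ is $p_i$ or $0$. The field $\overline{\cl(p_i)}\cup|c\times D^{m+1}|$ is the double of $x_i\times D^m$ with $p_i$ and $q$ inserted, so $\bkt{\cl(p_i)}{\omega_c}=\|qp_i\|^2$. Hence
\[
\omega_c=\sum_{i\,:\,qp_i=p_i}\frac{\|p_i\|^2}{\|\cl(p_i)\|^2}\,\cl(p_i).
\]
For these $i$, the vector $\cl(p_i)$ is the one attached to the filling $(x_i,p_i)$.
\end{proof}

\subsection{The state sum formula}

\begin{proposition}\label{prop:statesum}
Let $(X,Y)$ be a relative manifold with $Y$ labelled by $\cN(\C)$, and let $(M,F)$ be its exterior. For each simplex outside $Y$ of dimension less than $n$, and each labelling of its boundary that arises, choose a resolution. Then the state sum $Z(X,Y)$ formed from these resolutions, $V_\C$ and $T_\C$ equals $\Z_\C(M)(|F|)$.
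\end{proposition}

\begin{proof}
Add the simplices of dimension at most $n$ to $Y$ one at a time, in order of increasing dimension. By \ref{E3}, adding a $k$-simplex with boundary labelling $c$ removes a handle. If $k<n$, this leaves $\omega_c=\sum w(x)e_x$ on the attaching region. So the path integral is the weighted sum of the path integrals of the new exterior, with the simplex labelled by $x$. If $k=n$, the handle is $\Delta^n\times I$ with $|c\times I|$ on its side, and the gluing formula gives a sum over an orthonormal basis of $V_\C(c)$. At the end the exterior consists of one ball for each $(n+1)$-simplex, and this ball contributes $T_\C^\pm$.
\end{proof}

\begin{definition}\label{def:basis}
A \emph{basis} of $\C$ is a finite weighted semi-simplicial set $P$ with a map to $\cN(\C)$ such that, for every labelling of $\partial\Delta^k$ by $P$ with $k<n$, its fillings in $P$ form a resolution. We make $P$ a system by pulling back $V_\C$ and $T_\C$.

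Let $z$ be a simplex of $\cN(\C)$ with vertex set $J$. A \emph{relative basis} over $z$ is a choice of resolution for every labelled boundary of a simplex $S*\tau$. The frozen faces carry the faces of $z$, and for $S=\varnothing$ we use $P$.
\end{definition}

\begin{corollary}\label{cor:basis}
Bases and relative bases exist. A basis is an \Hstar-system, and a relative basis is a representation of it. Given relative bases over $c$, inserting a vector of $V_\C(c)$ into $T_\C$ gives an intertwiner. Morita functors carry resolutions to resolutions and bases to bases.
\end{corollary}

\begin{proof}
Existence follows from Lemma~\ref{lem:resolution} by induction on dimension. The two sides of (P) have the same exterior by \ref{E1}. The exterior of the pillow is a ball whose boundary is the union of two $n$-fields, and so it computes their inner product. Hence all the required equations follow from Proposition~\ref{prop:statesum}. A Morita functor commutes with realization, is unitary on $H_c$ and $V_\C(c)$, and preserves $\omega_c$ and $T_\C$.
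\end{proof}

By the last formula of \ref{W1}, if $P$ is a basis of $\C$ then $\lambda P$ is a basis of $\lambda\C$.

\section{The round trips}\label{sec:round}

\subsection{The first round trip: $P$ is a basis of $\eRep(P)$}

We regard a representation as a simplex of $\cN(\eRep(P))$, by taking the labelled dual foam of its simplex and the projection $1$. Realization then returns each foam unchanged.

\begin{proposition}\label{prop:first}
Under $\yo$, the system $P$ is a basis of $\eRep(P)$, and each representation $\rho$ is a relative basis over itself. More precisely:
\begin{enumerate}[label=(\alph*)]
\item the fillings in $\rho$ of a labelled boundary $c$ of $S*\tau$ form a resolution of $\yo c$;
\item $\yo\colon V(c)\to\A_{\eRep(P)}(\Delta^n;\yo c)$ is unitary;
\item the tensors of $\rho$, and of any intertwiner, are the values of $T_{\eRep(P)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
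\itemstep{(a).} Let $S*\tau$ have dimension $k$, put $m=n-k$, and let $G\in H_{\yo c}$ be a foam. For a filling $x$, the number $\bkt G{e_{\yo x}}$ is the state sum of a complex $(X(K),Y)$ for $\Delta^k\times S^m\times I$. This complex does not depend on $x$. The central stratum $S^m$ of $e_{\yo x}$ is dual to a maximal simplex $\sigma$ of $Y$, and the star of $\sigma$ is the ball $\sigma*\Lambda$ with $\Lambda$ a triangulated $m$-sphere.

Multiply by $w(x)$ and sum over $x$. On this ball we obtain the state sum for $\rho$, in which only $S$ is frozen. By Lemma~\ref{lem:ball} we may subdivide $\sigma$ stellarly, placing the new vertex last. In the resulting complex $Y\smallsetminus\sigma$ is full, and we again regard it as frozen. By \ref{E1} and \ref{E3} its exterior is $\Delta^k\times D^{m+1}$ with the foam $\overline G\cup(\yo c\times D^{m+1})$. Proposition~\ref{prop:invariant} now gives $\sum_xw(x)\bkt G{e_{\yo x}}=\bkt G{\omega_{\yo c}}$.

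\itemstep{(b).} By (N) and Proposition~\ref{prop:invariant} applied to the pillow, $\yo$ is isometric. For foams $G_1$ and $G_2$, glue the complexes computing $\bkt{G_1}{\yo v}$ and $\bkt{\yo v}{G_2}$ along the $n$-simplex $\sigma$ carrying $v$, and sum over an orthonormal basis. Subdividing $\sigma$ as in (a) gives
\[
\sum_v\bkt{G_1}{\yo v}\bkt{\yo v}{G_2}=\bkt{G_1}{G_2}.
\]
So $\yo$ is onto.

\itemstep{(c).} By Lemma~\ref{lem:ball}, a tensor equals the state sum of the cone on $\partial\Delta^{n+1}$. By Proposition~\ref{prop:invariant} and \ref{E1}, this is the value of $\psi$ on the dual foam.
\end{proof}

\subsection{The second round trip: the Yoneda embedding}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose once and for all a resolution for every labelled boundary in $\cN(\C)$. Using these choices for $S\ne\varnothing$, we get a relative basis over each simplex $z$ of $\cN(\C)$, compatibly with faces. Call the resulting representation $\Yo z$. Corollary~\ref{cor:basis} also defines $\Yo$ on vectors. Proposition~\ref{prop:statesum}, applied to $X(K)$, gives the equality of path integrals. Taking $M=N\times I$ shows that $|F|\mapsto\Yo F$ preserves inner products.

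By \ref{W1} and the case $M=N\times S^1$,
\[
\dim q_c\A_\C(N;|c|)=\dim\A_{\eRep(P)}(N;\Yo c).
\]
It remains to show that realizations span the space on the left. A state $\xi$ of a triangulation $K$ of $N$ labels $F_K$ both in $\cN(\C)$ and, through $\yo$, in $\Rep(P)$. The two resulting families have the same Gram matrix. Indeed, by Propositions~\ref{prop:statesum} and~\ref{prop:invariant}, both Gram matrices are the state sum of $N\times I$ with the two ends fixed. The second family spans, by Theorem~\ref{thm:rep}. Since the dimensions agree, so does the first.
\end{proof}

\subsection{Morita invariance and the classification}\label{sec:classification}

\begin{lemma}\label{lem:link}
Any two bases of $\C$ are \Hstar-Morita equivalent. Conversely, if $L$ links $P$ and $Q$, then both are bases of $\eRep(L)$, where the vertex weights of $L$ are halved.
\end{lemma}

\begin{proof}
Given bases $P$ and $Q$, choose resolutions inductively for the simplices having vertices in both $P_0$ and $Q_0$. Each of $P_0$ and $Q_0$ resolves the empty boundary of $\Delta^0$. So the result is a linking system, by Proposition~\ref{prop:statesum}.

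Conversely, $L$ is a basis of $\eRep(L)$ by Proposition~\ref{prop:first}. For $k\ge1$, the fillings in $L$ of a boundary labelled by $P$ are its fillings in $P$. It remains to show that $h=\sum_{a\in P_0}w_P(a)e_a$ equals $\omega_\varnothing$. Let $G$ be the dual foam of a labelling of $\partial\Delta^{n+1}$ by $L$. Use the Pachner equation that cones off $\partial\Delta^{n+1}$, with the new vertex ranging over $P_0$. By Proposition~\ref{prop:statesum}, applied with this vertex fixed, the equation says $\bkt G{\omega_\varnothing}=\bkt Gh$. These foams $G$ span $\A_{\eRep(L)}(S^n)$ by Theorem~\ref{thm:rep}, so $h=\omega_\varnothing$. The same argument applies to $Q$.
\end{proof}

\begin{proposition}\label{prop:invariance}
If $L$ links $P$ and $Q$, there is a trace-preserving disk-like functor $\eRep(L)\to\eRep(P)$ that is bijective on $k$-fields for $k<n$ and unitary on skein modules. In particular it is an isometric weak equivalence.
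\end{proposition}

\begin{proof}
\itemstep{Restriction.} Take a representation of $L$ and discard the labels having a free vertex in $Q_0$. By Lemma~\ref{lem:link} and Proposition~\ref{prop:first}, what remains is a relative basis for the basis $P$ of $\eRep(L)$. So it is a representation of $P$. Intertwiners restrict in the same way. This gives a functor $r\colon\eRep(L)\to\eRep(P)$. By Proposition~\ref{prop:statesum} it preserves path integrals, so it is a Morita functor.

\itemstep{Extension.} Let $\pi$ be a representation of $P$ of shape $J$. Suppose compatible lifts of its proper faces to $L$ are given. We claim that they extend to a lift of $\pi$.

Work in $\eRep(P)$. The labels of $\pi$ give resolutions there, by Proposition~\ref{prop:first}. The labels of $L$ and of the given lifts give resolutions in $\eRep(L)$, and hence in $\eRep(P)$ after applying $r$. The two families agree on their common labels. Choose resolutions for the remaining simplices $J*\tau$, by induction on dimension. By Corollary~\ref{cor:basis} we obtain a representation of $L$. On the prescribed simplices, Proposition~\ref{prop:first} identifies its Hilbert spaces and tensors with the prescribed ones. This proves the claim.

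\itemstep{Making $r$ bijective.} We construct a semi-simplicial bijection $\varphi\colon\Rep(L)\to\Rep(P)$ and isomorphisms $r\rho\cong\varphi\rho$ compatible with faces, by induction on dimension. Fix a labelling $c$ of $\partial\Delta^k$ by $\Rep(L)$. Restricting, and transporting along the isomorphisms already chosen, sends each filling of $c$ to a class of fillings of $\varphi c$ under isomorphism relative to the boundary. By the previous step every class occurs. Because of the tags, each class and each preimage of a class has cardinality $|\mathcal U|$. Choose a bijection between each preimage and its class, together with the corresponding isomorphisms.

On intertwiners, let $\varphi$ be $r$ followed by transport. Isomorphisms do not change state sums, so $\varphi$ preserves path integrals. It is bijective on $k$-fields for $k<n$, and unitary on skein modules by Lemma~\ref{lem:Moritafunctor}.
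\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) is Theorem~\ref{thm:rep} together with Proposition~\ref{prop:first}. Part (ii) is Corollary~\ref{cor:basis} together with Lemma~\ref{lem:link}.

If $P$ and $Q$ are linked by $L$, Proposition~\ref{prop:invariance} gives isometric weak equivalences $\eRep(P)\leftarrow\eRep(L)\to\eRep(Q)$. Both are invertible as functors in our sense, so $P$ is a basis of $\eRep(Q)$. If $Q$ is also linked to $R$, then $P$ and $R$ are both bases of $\eRep(Q)$, and so they are linked. Thus \Hstar-Morita equivalence is transitive. It is reflexive by Lemma~\ref{lem:link}, and clearly symmetric.

So $P\mapsto\eRep(P)$ is well-defined on classes. An isometric weak equivalence is a Morita functor and carries a basis to a basis. Hence the class of a basis is constant along zig-zags. The two maps are inverse by part (i) and the definition of completeness.
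\end{proof}

\subsection{The cases $n=1$ and $n=2$}

\begin{proposition}\label{prop:compare}
For $n\le2$, our notion of completeness agrees with that of \cite{Wes26}.
\end{proposition}

\begin{proof}
By \cite[Theorems B and C]{Wes26}, the complete categories there are those equivalent to the string diagram category $\C^{\cX}$ of a finite $(n+1)$-Hilbert space $\cX$. Let $P$ be a basis of $\C^{\cX}$, let $\cY$ be the skeletonization of $\eRep(P)$, and let $\cY^\cent$ be its completion.

Give each object of $\cX$, and each 1-morphism if $n=2$, the projection $1$. Theorem~\ref{thm:B} for balls shows that $\Yo$ defines an isometric functor $\cX\to\cY$ that is bijective on top morphisms. For $n=2$ its coherence isomorphisms are the images of identities. By the proof of Lemma~\ref{lem:resolution}, the skein module of $S^n$ has an orthogonal basis indexed by components. For $n=2$, that of an annulus has one indexed by the simple objects of a completed hom category. So Theorem~\ref{thm:B} shows that the functor reaches every component of $\cY^\cent$ and every simple 1-morphism between objects in its image. As $\cX$ is complete, $\cX\to\cY^\cent$ is an isometric equivalence. It factors through $\cY$, so $\C^{\cX}$ is equivalent to $\eRep(P)$.

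Conversely, start with $P$ and take $\cX=\cY^\cent$. The inclusion $\cY\to\cY^\cent$ satisfies \ref{dom}, because everything in the completion is a summand or a condensate of a sum from $\cY$. By Lemma~\ref{lem:Moritafunctor}, the bases of $\C^{\cX}$ are equivalent to $P$. The first part and Theorem~\ref{thm:A} show that $\eRep(P)$ is equivalent to $\C^{\cX}$.
\end{proof}

\section{Applications: polar decomposition and rigidity}\label{sec:app}

\subsection{Polar decomposition}\label{sec:polar}

An \emph{algebraic equivalence} $\Phi\colon\C\to\D$ satisfies the conditions for a functor, except that it need not commute with the reflection of $n$-fields. It is required to be bijective on $n$-balls and surjective on all skein modules. As in Lemma~\ref{lem:Moritafunctor}, surjectivity follows from \ref{dom}. So the notion includes equivalences of the underlying disk-like $n$-categories.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
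\itemstep{(i).} We have $\Z_\C(S^{n+1})=\|\omega_\varnothing\|^2>0$. If $n$ is odd, rescaling multiplies this number by $\lambda^2$. So the bases are inequivalent for $\lambda\ne1$.

Let $n$ be even and let $P$ be a basis. A label of $L$ will be a label of $P$ with each vertex colored $0$ or $1$. For a colored simplex $\sigma$, put $g(\sigma)=0$ if all its colors are $0$, put $g(\sigma)=1$ if all are $1$, and put $g(\sigma)=\frac12$ otherwise. Rescale the data on $\sigma$ as in Example~\ref{ex:scale}, with $\lambda^{g(\sigma)}$ in place of $\lambda$. The two monochromatic parts of $L$ are $P$ and $\lambda P$. An interior simplex $\sigma$ with $|\sigma|$ vertices multiplies a state sum by $\lambda$ to the power $(-1)^{|\sigma|}g(\sigma)$.

For disjoint nonempty colored sets $A$ and $B$, let $\epsilon(A,B)$ be $1$ if $A$ has color $1$ and $B$ has color $0$. Let it be $-1$ in the opposite case, and $0$ otherwise. Write $g=\frac12+\frac12[\text{all }1]-\frac12[\text{all }0]$. Then
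\[
s(A,B)\coloneqq\sum_{A\subset\sigma\subset A\cup B}(-1)^{|\sigma|}g(\sigma)=\tfrac12(-1)^{|A|}\epsilon(A,B).
\]
In a Pachner move $|A|+|B|=n+3$ is odd, so $s(A,B)=s(B,A)$. Hence the two sides of (P) acquire the same factor for every coloring. The pillow acquires the exponent
\[
s(\{v\},\Delta^n)+g(\Delta^n*v)=g(\Delta^n),
\]
as (N) requires. These identities hold for either color of the summed vertex. So $L$ links $P$ and $\lambda P$.

\itemstep{(ii).} Choose a $0$-field $a$ with $a\times D^n\ne0$. Then $\psi_\C(a\times S^n)=\|a\times D^n\|^2>0$, and the same holds for $\Phi a$ in $\D$. As $\C$ is indecomposable, $a\times S^n$ spans $\A_\C(S^n)$. So $\psi_\D\circ\Phi=\lambda\psi_\C$ for some $\lambda>0$.

On the spaces of $n$-fields on balls, let $J_1$ be the reflection of $\C$, and let $J_2$ be the reflection of $\D$ pulled back along $\Phi$. The linear operator $R=J_1J_2$ commutes with gluing and homeomorphisms, and fixes product fields. It is positive and invertible, since
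\[
\bkt{\Phi f}{\Phi g}=\lambda\psi_\C(J_2f\cup g)=\lambda\bkt{Rf}g.
\]
Gluing eigenvectors of $R$ multiplies their eigenvalues. Hence $S=R^{1/2}$ also commutes with gluing and homeomorphisms, and fixes product fields. It therefore acts invertibly on all skein modules and preserves $\psi_\C$.

From $J_1RJ_1=R^{-1}$ we get $J_1S=S^{-1}J_1$, and so $J_2S^{-1}=J_1S=S^{-1}J_1$. Thus $U=\Phi S^{-1}$ commutes with reflection. It is a trace-preserving functor $\lambda\C\to\D$, surjective on skein modules. By Lemma~\ref{lem:Moritafunctor} it is a Morita functor.

\itemstep{(iii).} By (ii), a basis of $\lambda\C$ is a basis of $\D$. If $n$ is even, apply (i) and Theorem~\ref{thm:A}. If $n$ is odd, then $\Z_\D(S^{n+1})=\lambda^2\Z_\C(S^{n+1})$. Equality of the two values is necessary for an isometric weak equivalence, and it forces $\lambda=1$.
\end{proof}

\subsection{Rigidity}

Call an \Hstar-system $P$ \emph{reduced} if $\eRep(P)$ is indecomposable and $E(\yo x)$ is one-dimensional for every label $x$. By \ref{W1} these dimensions are state sums. So they are continuous in $w$ and $T$, hence locally constant. If $\C$ is indecomposable, the basis built from Lemma~\ref{lem:resolution} is reduced. Indeed, by Proposition~\ref{prop:statesum} the same state sums compute $\dim\A_\C(S^n)$ and $\dim pE(x)p$.

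\begin{theorem}\label{thm:path}
Let $P_t$, for $0\le t\le1$, be a $C^1$ path of reduced \Hstar-systems with fixed labels and Hilbert spaces. Then $P_1$ is \Hstar-Morita equivalent to $\lambda P_0$ for some $\lambda>0$.
\end{theorem}

\begin{proof}
\itemstep{The derivative is local.} Let $(X,Y)$ be a relative manifold with $Y$ full, first in the ordering, and labelled by the common labels of the $P_t$. Let $(M,F)$ be its exterior. By the Leibniz rule, the derivative of the state sum $Z_t(X,Y)$ is a sum over the simplices $\sigma\notin Y$. In the term for $\sigma$, the weight or tensor on $\sigma$ is differentiated.

In that term, fix the labels on $\sigma$ and perform the other sums first. By Propositions~\ref{prop:first} and~\ref{prop:statesum}, the result is a path integral of $\eRep(P_t)$ on the exterior of $Y\cup\sigma$. Put $S=\sigma\cap Y$. If $S\ne\varnothing$, then $Y\cup\sigma$ collapses to $Y$, so this exterior is again $M$. Its foam differs from $F$ only in a ball centered on the stratum dual to $S$, in a way that depends only on the labelled simplex $\sigma$. If $S=\varnothing$, the exterior is $M$ with an interior ball removed.

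Now sum over the labels of $\sigma$. The term becomes $Z_t(M;F)$ with one local insertion, of one of three kinds.
\begin{itemize}
\item If $S=\varnothing$, it is an element of $\A_{\eRep(P_t)}(S^n)=\bC\omega_\varnothing$ placed on the new boundary sphere.
\item If $S$ has a label $x$ of dimension less than $n$, it is an element of $E(\yo x)=\bC$.
\item If $\dim S=n$, it is a linear operator applied to the vector at a vertex of $F$.
\end{itemize}
In the first two cases the term is a scalar multiple of $Z_t(M;F)$. The scalar depends only on $t$, on the label of $S$, and on $\dim\sigma$, and it is conjugated when the orientation of a top simplex is reversed. It is real when $\sigma$ is not a top simplex, because the local picture then has a reflection symmetry.

Integrating this linear differential equation gives
\begin{equation}\label{eq:integrated}
Z_1(X,Y)=\exp\Big(\sum_{\sigma\notin Y}\kappa(\sigma)\Big)\,Z_0(X,Y)\circ g.
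\end{equation}
Here $g$ applies an invertible operator $g_c$ of $V(c)$, or its conjugate, at each vertex of $F$. The numbers $\kappa(\sigma)$ depend on the same data as the scalars above. We put $\kappa(\sigma)=0$ if $\dim\sigma=n$ or $\dim S=n$.

\itemstep{Reweighting.} Let $\one^\kappa$ be the trivial system with its weights and tensor multiplied by the factors $e^{\kappa}$ for $S=\varnothing$. Put $P'=P_0\boxtimes\one^\kappa$. For a label $x$, let $\rho_x$ be the representation $\yo(x)$ of $P_0$ with the data on each $S*\tau$ multiplied by $e^{\kappa(S*\tau)}$. For $v\in V(c)$, let $\rho_v$ be the intertwiner $\yo(g_cv)$, reweighted in the same way. We claim that $\one^\kappa$ and $P'$ are \Hstar-systems, and that the $\rho_x$ and $\rho_v$ are representations and intertwiners of $P'$.

Let $W$ and $W'$ be the two sides of an allowed Pachner move with frozen face $S$. Consider the spheres $W\cup\overline W$ and $W'\cup\overline W$ relative to $S$. They have the same exterior, so they have the same state sum for each $t$. This sum is nonzero. It is $Z_t(S^{n+1})$ if $S=\varnothing$, the squared norm of the unit of $E(\yo x)$ if $S$ is labelled by $x$, and $\|v\|^2$ if $S$ carries a vector $v\ne0$ on both sides. By \eqref{eq:integrated}, the factors $e^{\sum\kappa}$ over the interiors of $W$ and $W'$ agree. So (P) survives the reweighting. For (N), compare the double of an $(n+1)$-simplex with the complex obtained by inserting a pillow along one face. The same argument shows that the interior of the pillow contributes the factor $1$. This proves the claim.

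\itemstep{Conclusion.} Equation \eqref{eq:integrated} now says that the relabelling $x\mapsto\rho_x$, $v\mapsto\rho_v$ preserves the path integrals of all foams labelled by $P_1$. By Theorem~\ref{thm:rep}, such foams span the skein modules of $\eRep(P_1)$ whose boundary conditions are labelled by $P_1$. As in Lemma~\ref{lem:Moritafunctor}, the manifolds $N\times I$ and $N\times S^1$ show that the relabelling is unitary on these modules. It therefore preserves the vectors $e_x$ and $\omega_c$, the spaces $V(c)$, and the tensors. So $P_1$ is a basis of $\eRep(P')$, and it is equivalent to $P'$.

It remains to identify $\one^\kappa$. Let $\mathcal T$ be the disk-like $n$-category with one field on each ball and no local relations. Send each field to the foam with a single region, labelled by the vertex of $\one^\kappa$. For these boundary conditions a triangulation has only one state, so the skein modules of $\eRep(\one^\kappa)$ have dimension at most one. The one-region foam has nonzero norm, since its state sum consists of a single nonzero term. Thus $\mathcal T\to\eRep(\one^\kappa)$ is a Morita functor for a suitable trace $\lambda>0$ on $\mathcal T$. With that trace $\mathcal T$ has basis $\lambda\one$, so $\one^\kappa$ is linked to $\lambda\one$. The product of the linking system with $P_0$ links $P'$ and $\lambda P_0$.
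\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
There are countably many choices of a finite semi-simplicial set and of dimensions for the spaces $V(c)$. For each choice, the \Hstar-systems form a real semialgebraic set. Such a set has finitely many connected components, and each is connected by piecewise $C^1$ paths. Reducedness is constant on each component. By Theorem~\ref{thm:path}, the reduced systems in one component form a single \Hstar-Morita class up to rescaling. Every indecomposable category has a reduced basis, so Theorem~\ref{thm:A} gives the first claim.

For a general $\C$, take a basis from Lemma~\ref{lem:resolution}. Its vertex labels give an orthogonal basis of $\A_\C(S^n)$. Suppose $n\ge2$ and an edge label $x$ joins vertex labels $a$ and $b$. The sphere divided into two hemispheres by the wall $x\times S^{n-1}$ has positive trace. As the projections of $a$ and $b$ are minimal, this field is a multiple of both $e_a$ and $e_b$. Hence $a=b$. So the basis is a finite disjoint union of systems with one vertex label, and each of these is a basis of an indecomposable category. Disjoint unions of linking systems are linking systems. If $n$ is even, Theorem~\ref{thm:C}(i) removes the rescaling on each summand. This gives the second claim.
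\end{proof}

\end{document}
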